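\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{THMFAN}{Theorem \ref{thm:fan}}
\newtheorem*{THMCYCLE}{Theorem \ref{thm:cycle}}

\begin{document}
\title{A short proof that graphs without fan vertex-minors are $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fan $F_k$ is obtained from the $k$-vertex path by adding a dominating vertex.
Choi, Kwon, and Oum proved that the graphs with no vertex-minor isomorphic to $F_k$ form a $\chi$-bounded class.
We give a short proof of their theorem, using only Ramsey's theorem and the theorem of Gy\'arf\'as on induced paths.
We also shorten the proof of their second theorem, on graphs with no pivot-minor isomorphic to a fixed cycle.
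\end{abstract}

\section{Introduction}

We consider finite, non-empty, simple graphs.
We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of a graph $G$.
A class of graphs closed under taking induced subgraphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\le f(\omega(G))$ for all of its members $G$.

Geelen (see~\cite{DK}) conjectured that forbidding any one graph as a vertex-minor gives a $\chi$-bounded class.
Choi, Kwon, and Oum~\cite{CKO} confirmed this for the \emph{fan} $F_k$, which is obtained from the $k$-vertex path by adding a dominating vertex.
Their theorem has since been generalized three times.
\begin{itemize}
\item H.~Choi, Kwon, Oum, and Wollan~\cite{CKOW} proved the conjecture for wheels.
\item Geelen, Kwon, McCarty, and Wollan~\cite{GKMW} showed that forbidding a circle graph, such as a fan, bounds the rank-width. This gives $\chi$-boundedness by a theorem of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}.
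\item Davies~\cite{Davies} proved the whole conjecture.
\end{itemize}
Each of these takes considerably more work than the case of fans, for which the original proof is the simplest that we know of.
Our purpose is to give a simpler one.

\begin{THMFAN}
Let $k$ be a positive integer. If a graph $G$ has no vertex-minor isomorphic to $F_k$, then $\chi(G)\le 2\cdot 4^{k^3(\omega(G)-1)}$.
\end{THMFAN}

As in \cite{CKO}, we start from a long induced path $P$ in one level of a breadth-first search, and attach many vertices of the preceding level to $P$ by a matching.
Two observations remove most of the work.
\begin{itemize}
\item One extremal choice yields many vertices whose neighborhoods on $P$ lie in well separated intervals. This replaces the two inductions on patched paths in \cite[Lemmas 3.8 and 3.9]{CKO}.
\item The path $P$ can be collapsed into one vertex adjacent to all the matched vertices, \emph{whatever graph they induce, and without changing that graph}. So the matched vertices need not be independent, and any long induced path among them gives a fan, regardless of how it is ordered along $P$.
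This removes from the proof in \cite{CKO} a second matching to a further level, one of the two applications of Ramsey's theorem, the Erd\H{o}s--Szekeres theorem on monotone subsequences, and the extraction of a subdivided ladder.
\end{itemize}
As a result, $4^{k^3}$ vertices on $P$ suffice, whereas the number used in \cite{CKO} is triply exponential.

Several ideas besides the leveling come from \cite{CKO}: removing a vertex while keeping a graph connected (Lemma~3.5 there), separating the cases of a large degree and a long path (Proposition~3.4), and obtaining a fan from a star or a clique.
The collapsing operation is used there for subdivided ladders (Lemma~3.6).
Our reduction to a matching is a variant, with no case analysis, of \cite[Lemma 3.10]{CKO} and \cite[Lemma 2.1]{CKOW}.
We prove everything that we need from these sources.

The second theorem of \cite{CKO} concerns pivot-minors isomorphic to the cycle $C_k$.
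It also follows from a later, much deeper theorem of Scott and Seymour~\cite{SS} on holes of prescribed residue.
We prove it in the following form.

\begin{THMCYCLE}
Let $k\ge 3$ be an integer. If a graph $G$ has no pivot-minor isomorphic to $C_k$, then $\chi(G)\le 2(5k)^{\omega(G)-1}$.
\end{THMCYCLE}

Here we keep the outline of \cite{CKO}, but replace the main case analysis by the pigeonhole principle in $\mathbb Z_2^2$.
This lowers the base of the exponential from cubic in $k$ to linear.

Section~\ref{sec:prelim} fixes the terminology and states the two classical theorems that we use.
In Section~\ref{sec:fan} we prove Theorem~\ref{thm:fan}: Subsection~\ref{sec:comb} finds a fan in a graph that we call a comb, and Subsection~\ref{sec:findcomb} finds a comb in a leveling.
Section~\ref{sec:cycle}, which is independent of Section~\ref{sec:fan}, proves Theorem~\ref{thm:cycle}.
Section~\ref{sec:discuss} contains some closing remarks.

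\section{Preliminaries}\label{sec:prelim}

We write $G[S]$ for the subgraph of $G$ induced by a vertex set $S$.
The \emph{length} of a path or a cycle counts its edges.
Ramsey's theorem says that for each $k\ge2$ there is a least integer $R(k,k)$ such that every graph on at least $R(k,k)$ vertices has a clique or an independent set of size $k$. Moreover $2\le R(k,k)\le 4^{k-1}$; see \cite[Section 9.1]{Diestel}.

\subsection*{Local complementation and pivoting}

\emph{Local complementation} at a vertex $v$ of $G$ reverses the adjacency of every two neighbors of $v$, and the result is denoted by $G*v$.
The \emph{vertex-minors} of $G$ are the graphs reachable from $G$ by local complementations and vertex deletions.
To \emph{eliminate} $v$ is to apply local complementation at $v$ and then delete $v$.
When $v$ has degree $2$ and its neighbors are non-adjacent, this just replaces $v$ by an edge, and it is called \emph{smoothing} $v$.

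\begin{lemma}\label{lem:hub}
If a vertex $v$ outside an induced path $P$ of $G$ has at least $k$ neighbors on $P$, then $G$ has a vertex-minor isomorphic to $F_k$.
\end{lemma}
\begin{proof}
Keep only $v$ and a minimal subpath of $P$ containing $k$ neighbors of $v$. Then smooth the non-neighbors of $v$ on this subpath.
\end{proof}

Pivoting is needed only in Section~\ref{sec:cycle}.
\emph{Pivoting} an edge $uv$ turns $G$ into $G*u*v*u$, and the \emph{pivot-minors} of $G$ are the graphs reachable from $G$ by pivoting edges and deleting vertices.
To \emph{pivot out} $uv$ is to pivot $uv$ and then delete $u$ and $v$.
Its effect has a standard description \cite[Proposition 2.1]{Oum}.
Sort the other neighbors of $u$ and $v$ into three classes, according to whether they are adjacent to $u$ only, to $v$ only, or to both.
Then the adjacency of two vertices is reversed exactly when they lie in two different classes.

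\subsection*{Levelings}

A \emph{leveling} of a connected graph is the sequence of \emph{levels} $L_0,L_1,\ldots$, where $L_i$ consists of the vertices at distance $i$ from a chosen vertex.
We will color the levels by the following theorem.

\begin{theorem}[Gy\'arf\'as~\cite{Gyarfas}]\label{thm:gyarfas}
For $m\ge2$, every graph $G$ without an induced $m$-vertex path satisfies $\chi(G)\le (m-1)^{\omega(G)-1}$.
\end{theorem}

No edge joins two distinct levels of the same parity, so two sets of colors are enough for all the levels.
Hence, if no level of a leveling of $G$ contains an induced $m$-vertex path, then
\begin{equation}\label{eq:levels}
\chi(G)\le 2(m-1)^{\omega(G)-1}.
\end{equation}

\section{Coloring graphs with no fan vertex-minor}\label{sec:fan}

This section contains the proof of the main theorem.

\begin{theorem}\label{thm:fan}
Let $k$ be a positive integer. If a graph $G$ has no vertex-minor isomorphic to $F_k$, then $\chi(G)\le 2\cdot 4^{k^3(\omega(G)-1)}$.
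\end{theorem}

\subsection{Obtaining a fan from a comb}\label{sec:comb}

An \emph{$r$-comb} is a graph consisting of an induced path $p_1q_1p_2q_2\cdots q_{r-1}p_r$, called the \emph{spine}, and $r$ further vertices $b_1,\ldots,b_r$, called the \emph{teeth}, such that $p_i$ is the only neighbor of $b_i$ on the spine.
The edges between the teeth are arbitrary.

\begin{proposition}\label{prop:combtofan}
Let $k\ge2$ and $r=R(k,k)^{k-1}$.
Every $r$-comb whose teeth induce a connected graph has a vertex-minor isomorphic to $F_k$.
\end{proposition}
\begin{proof}
Let $H$ be the graph induced by the teeth.
If $H$ has a vertex of degree at least $R(k,k)$, then $H$ has an induced $K_{1,k}$ or $K_{k+1}$.
Otherwise, at most $R(k,k)^{k-2}<r$ vertices of $H$ are within distance $k-2$ of $b_1$, and so $H$ has an induced path on $k$ vertices.

\medskip
\textbf{Case 1}: $H$ has an induced $K_{1,k}$ or $K_{k+1}$.

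Delete all other teeth.
In the case of a clique, let $b_j$ be its vertex of least index, delete the part of the spine from $p_1$ to $p_j$, and apply local complementation at $b_j$.
In both cases the teeth now induce a star with $k$ leaves, and each leaf $b_i$ is adjacent exactly to the center and to $p_i$.
Smooth the leaves and apply Lemma~\ref{lem:hub} to the center.

\medskip
\textbf{Case 2}: $H$ has an induced path on $k$ vertices.

Eliminate $p_1,q_1,\ldots,p_{r-1},q_{r-1}$ in this order.
Suppose that when we reach $p_i$, its neighbors are $b_1,\ldots,b_i$ and $q_i$, as is true for $i=1$.
Eliminating $p_i$ complements the graph on $\{b_1,\ldots,b_i\}$ and joins these teeth to $q_i$.
Eliminating $q_i$ then complements that graph back and joins these teeth to $p_{i+1}$.
Nothing else changes.
By induction, we end with $H$ and the vertex $p_r$ adjacent to all of $H$.
This graph has an induced $F_k$.
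\end{proof}

\subsection{Obtaining a comb from a leveling}\label{sec:findcomb}

\begin{proposition}\label{prop:findcomb}
Let $k\ge2$ and $r\ge1$, and let $G$ be a connected graph with no vertex-minor isomorphic to $F_k$.
If a level $L_n$ of a leveling of $G$ contains an induced path on $(2r)^{k-1}$ vertices, then some vertex-minor of $G$ is an $r$-comb whose teeth induce a connected graph.
\end{proposition}
\begin{proof}
The given path has at least $k\ge2$ vertices, so $n\ne0$, and $n\ne1$ by Lemma~\ref{lem:hub}.
The set $A:=L_0\cup\cdots\cup L_{n-2}$ induces a connected graph. It contains a neighbor of every vertex of $L_{n-1}$, and of no vertex of $L_n$.

\medskip
\textbf{Step 1}: Choosing the teeth.

Let $d\ge0$ be the least integer such that $L_n$ contains an induced path $P$ with $(2r)^d$ vertices on which every vertex of $L_{n-1}$ has at most $d$ neighbors.
The value $k-1$ has this property by Lemma~\ref{lem:hub}, so $d$ exists.
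Also $d\ge1$, as every vertex of $L_n$ has a neighbor in $L_{n-1}$.

Cut $P$ into $2r$ consecutive blocks of $(2r)^{d-1}$ vertices.
By the minimality of $d$, each block contains $d$ neighbors of some vertex of $L_{n-1}$, and this vertex then has no other neighbors on $P$.
In particular, each block has at least $d$ vertices.
For $1\le i\le r$, let $b_i$ be such a vertex for block $2i$, and let $P_i$ be the subpath formed by blocks $2i-1$ and $2i$.
Put $B:=\{b_1,\ldots,b_r\}$ and delete all vertices outside $A\cup B\cup V(P)$.
Now $b_i$ is the only vertex outside $P$ with a neighbor on $P_i$, and
\begin{itemize}
\item[($*$)] the number of vertices of $P_i$ before the first neighbor of $b_i$ is at least the number of neighbors of $b_i$ on $P$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=black,inner sep=0pt,minimum width=3pt}]
\draw (-0.7,0)--(2.7,0);
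\node[v,label=below:$w$] (w) at (0,0) {};
\node[v,label=below:$x$] (x) at (1,0) {};
\node[v,label=below:$y$] (y) at (2,0) {};
\node[v,label=above:$b_i$] (b) at (1,1) {};
\draw (x)--(b)--(y);
\draw[->] (3.4,0.5)--(4.6,0.5);
\begin{scope}[xshift=6cm]
\draw (-0.7,0)--(2.7,0);
\node[v,label=below:$w$] (w2) at (0,0) {};
\node[v,label=below:$y$] at (2,0) {};
\node[v,label=above:$b_i$] (b2) at (1,1) {};
\draw (w2)--(b2);
\end{scope}
\end{tikzpicture}
\caption{Eliminating $x$ in Step 2.}\label{fig:step}
\end{figure}

\textbf{Step 2}: Leaving each tooth with one neighbor on $P$.

Suppose that $b_i$ has at least two neighbors on $P$. Let $x$ be the first, $y$ the second, and $w$ the predecessor of $x$, which lies on $P_i$ by ($*$).
Smooth the vertices of $P$ between $x$ and $y$, and then eliminate $x$, whose neighbors are $w$, $y$, and $b_i$.
The result is a shorter induced path, on which $b_i$ has lost the neighbors $x,y$ and gained the neighbor $w$; see Figure~\ref{fig:step}.
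Both numbers in ($*$) drop by one, so ($*$) still holds.

Repeat this until each $b_i$ has a single neighbor $p_i$ on $P$.
By ($*$), $p_i$ is not the first vertex of $P_i$, so $p_1,\ldots,p_r$ are pairwise non-adjacent.
Delete the vertices of $P$ before $p_1$ and after $p_r$, and for each $i<r$ smooth all but one of the vertices between $p_i$ and $p_{i+1}$.
Then $P$ and $B$ form an $r$-comb.
The graph on $A\cup B$ is unchanged, hence connected, and there are still no edges between $A$ and $P$.

\medskip
\textbf{Step 3}: Removing $A$.

Let $v\in A$, and let $N\subseteq A\cup B$ be its neighborhood.
Delete $v$ if $N$ induces a connected graph, and eliminate $v$ otherwise.
Since the complement of a disconnected graph is connected, $N$ induces a connected graph afterwards.
Before the operation, every vertex of $(A\cup B)\setminus\{v\}$ had a path to $N$ within $(A\cup B)\setminus\{v\}$ with only one vertex in $N$, and these paths survive.
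So $(A\cup B)\setminus\{v\}$ induces a connected graph, and no adjacency involving a vertex of $P$ has changed.
Removing the vertices of $A$ one at a time in this way leaves the required comb.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fan}}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
We may assume that $G$ is connected, and that $k\ge2$, because $G$ has no edges if $k=1$.
Take a leveling of $G$ and let $r:=R(k,k)^{k-1}$.
By Propositions~\ref{prop:combtofan} and~\ref{prop:findcomb}, no level contains an induced path on $(2r)^{k-1}$ vertices.
As $(2r)^{k-1}\le 4^{k^3}$, the theorem follows from \eqref{eq:levels}.
\end{proof}

\section{Coloring graphs with no cycle pivot-minor}\label{sec:cycle}

We turn to the second theorem of Choi, Kwon, and Oum.

\begin{theorem}\label{thm:cycle}
Let $k\ge 3$ be an integer. If a graph $G$ has no pivot-minor isomorphic to $C_k$, then $\chi(G)\le 2(5k)^{\omega(G)-1}$.
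\end{theorem}

\subsection{Obtaining a cycle from a path and one more vertex}

The next statement is \cite[Proposition 4.2]{CKO} with a linear bound in place of a cubic one.
The correction of parity at the end of its proof follows \cite[Lemma 4.4(1)]{CKO}; see also Kim and Oum~\cite[Proposition 3.4]{KO}.

\begin{proposition}\label{prop:cycle}
Let $k\ge3$ and $n>4k$ be integers of the same parity.
If $G$ consists of an induced path $p_0p_1\cdots p_n$ and one more vertex $v$, whose neighbors include $p_0$ and $p_n$, then $G$ has a pivot-minor isomorphic to $C_k$.
\end{proposition}
\begin{proof}
For $m\ge5$, pivoting out an edge of $C_m$ gives $C_{m-2}$.
So it is enough to obtain an induced cycle whose length is at least $k$ and has the parity of $k$.

Label each vertex of the path by $1\in\mathbb Z_2$ if it is adjacent to $v$, and by $0$ otherwise.
If four consecutive vertices have labels $\alpha,\beta,\gamma,\delta$, then pivoting out their middle edge leaves two consecutive vertices with labels $\alpha+\gamma$ and $\beta+\delta$, and changes nothing else.
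In other words, we can merge two consecutive pairs of vertices into one pair, and their labels add up in $\mathbb Z_2^2$.

Let $t:=\lfloor k/2\rfloor$, so that $8t<n$, and split $p_1,\ldots,p_{8t}$ into $4t$ consecutive pairs.
Among the $4t+1$ partial sums of their labels, counting the empty sum, some $t+1$ are equal.
These delimit $t$ consecutive groups of pairs, each with sum $(0,0)$.
Merging each group into one pair creates $2t$ consecutive non-neighbors of $v$.
Rename the resulting path $p_0p_1\cdots p_m$.
Its ends are still adjacent to $v$, and $m\equiv k\pmod 2$.
Hence $v$ has neighbors $p_a$ and $p_b$ with $b-a\ge 2t+1\ge k$ and no neighbor between them.

If $b-a\equiv k\pmod2$, then the cycle $vp_a\cdots p_bv$ is as required.
Otherwise $a+(m-b)$ is odd, and by symmetry we may assume that $m-b$ is odd.
Delete $p_{m-1}$ and $p_m$ if $p_{m-2}$ is adjacent to $v$, and pivot out $p_{m-1}p_m$ if it is not.
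Either way, the path now ends at $p_{m-2}$, this vertex is adjacent to $v$, and nothing else has changed.
Repeat this until the path ends at $p_{b-1}$.
Then $vp_a\cdots p_{b-1}v$ is an induced cycle of length $b-a+1$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}

The reduction to Proposition~\ref{prop:cycle} is the one in \cite[Subsection 4.2]{CKO}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
We may assume that $G$ is connected. Take a leveling of $G$.
By \eqref{eq:levels}, it suffices to show that no level $L_j$ contains an induced path $P$ of length $5k$.
Suppose that one does, and let $x_0$ and $y_0$ be the ends of $P$.
Choose paths $x_0x_1\cdots x_s$ and $y_0y_1\cdots y_s$ with $x_i,y_i\in L_{j-i}$ for all $i$ and $x_s=y_s$, such that $s$ is as small as possible.
For $1\le i<s$, minimality shows that $x_i\ne y_i$ and that neither $x_iy_{i-1}$ nor $y_ix_{i-1}$ is an edge.
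Delete all vertices outside $P$ and these two paths.

If $s\ge2$, then the only neighbors of $x_s$ are $x_{s-1}$ and $y_{s-1}$.
So pivoting out $x_sx_{s-1}$ only reverses the adjacency between $y_{s-1}$ and the neighbors of $x_{s-1}$ in $L_{j-s+2}$.
Afterwards $y_{s-1}$ is adjacent to both $x_{s-2}$ and $y_{s-2}$.
Taking $y_{s-1}$ as the common end of the two paths, we have the same configuration with $s-1$ in place of $s$.
When we reach $s=1$, the path $P$ is still induced, and one vertex is adjacent to both of its ends.
Proposition~\ref{prop:cycle} with $n=5k$ now gives a pivot-minor isomorphic to $C_k$, a contradiction.
\end{proof}

\section{Further remarks}\label{sec:discuss}

The clique number enters the proof of Theorem~\ref{thm:fan} only through Theorem~\ref{thm:gyarfas}.
The rest shows that in a connected graph with no $F_k$ vertex-minor, no level of a leveling contains an induced path on $4^{k^3}$ vertices.
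We do not know whether this number can be replaced by a polynomial in $k$.

As a function of $\omega(G)$, our bound is not the best known.
The grid theorem for vertex-minors~\cite{GKMW} and a theorem of Bonamy and Pilipczuk~\cite{BP} together give a polynomial bound for each fixed $k$.
A short direct proof of a polynomial bound would be interesting.

\begin{thebibliography}{99}

\bibitem{BP}
M.~Bonamy and M.~Pilipczuk.
Graphs of bounded cliquewidth are polynomially $\chi$-bounded.
\emph{Adv. Comb.}, Paper No.~8, 2020.

\bibitem{CKOW}
H.~Choi, O.~Kwon, S.~Oum, and P.~Wollan.
Chi-boundedness of graph classes excluding wheel vertex-minors.
\emph{J. Combin. Theory Ser. B}, 135:319--348, 2019. arXiv:1702.07851.

\bibitem{CKO}
I.~Choi, O.~Kwon, and S.~Oum.
Coloring graphs without fan vertex-minors and graphs without cycle pivot-minors.
\emph{J. Combin. Theory Ser. B}, 123:126--147, 2017.
Statement numbers refer to arXiv:1512.03481.

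\bibitem{Davies}
J.~Davies.
Vertex-minor-closed classes are $\chi$-bounded.
\emph{Combinatorica}, 42:1049--1079, 2022. arXiv:2008.05069.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, fourth edition, 2010.

\bibitem{DK}
Z.~Dvo\v{r}\'ak and D.~Kr\'al'.
Classes of graphs with small rank decompositions are $\chi$-bounded.
\emph{European J. Combin.}, 33:679--683, 2012.

\bibitem{GKMW}
J.~Geelen, O.~Kwon, R.~McCarty, and P.~Wollan.
The grid theorem for vertex-minors.
\emph{J. Combin. Theory Ser. B}, 158:93--116, 2023.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
Problems from the world surrounding perfect graphs.
\emph{Zastos. Mat.}, 19:413--441, 1987.

\bibitem{KO}
J.~Kim and S.~Oum.
The Erd\H{o}s--Hajnal property for graphs with no fixed cycle as a pivot-minor.
\emph{Electron. J. Combin.}, 28(2):P2.9, 2021. arXiv:2003.12960.

\bibitem{Oum}
S.~Oum.
Rank-width and vertex-minors.
\emph{J. Combin. Theory Ser. B}, 95:79--100, 2005.

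\bibitem{SS}
A.~Scott and P.~Seymour.
Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue.
\emph{Combinatorica}, 39:1105--1132, 2019.

\end{thebibliography}
\end{document}
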